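\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{\Large\bf Instability and Zero Modes of Excited Boson Stars\\ with Strong Self-Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A repulsive quartic self-interaction can make spherical boson stars with one node radially stable. Recent numerical work found a static $\ell=2$ zero mode on their candidate stable branch and inferred that some part of this branch is unstable. We treat the strongly coupled problem analytically, in full general relativity. For stars with frequency $\omega\ge3/4$ and bounded central redshift, we prove that every one-node solution with $\lambda(1-\omega)\ge C$ has an exponentially growing $\ell=2$ mode, where $\lambda$ is the coupling and $C$ is a constant. Stable stars are thus confined to a frequency interval of width $O(1/\lambda)$ at the Newtonian end of the branch, and we show that the static zero modes are confined to it as well. The instability affects every multipole from $\ell=2$ up to $\ell\sim\sqrt{\lambda(1-\omega)}$, and the fastest growth rate is at least a constant times $1-\omega$, uniformly in $\lambda$. It is caused by a second type of zero mode, which carries a Noether current and is invisible to a static ansatz. The number of zero modes on the branch grows at least as $\sqrt\lambda$.
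\end{abstract}

\tableofcontents

\section{Introduction}
A complex scalar field held together by its own gravity forms a boson star (BS)~\cite{Kaup,Ruffini}. Adding a repulsive term $\lambda|\Psi|^4$ gives the \emph{massive BSs}, which approach perfect-fluid stars at large $\lambda$~\cite{Colpi}. Spherical BSs (SBSs) with radial nodes are excited states. Their \emph{candidate stable branch} runs from the Newtonian limit $\omega\to1$ to the maximum mass. It is radially unstable for $\lambda=0$~\cite{LeePang,Balakrishna}, but spherical evolutions show that a large $\lambda$ can remove this instability~\cite{Sanchis,Brito23}; the radial spectra are computed in Ref.~\cite{Hao}.

Beyond spherical symmetry, the available results are numerical. In the nonrelativistic theory, Ref.~\cite{Nambo} found that excited SBSs are unstable, apart from a narrow band of one-node stars. Non-spherical decay was seen in 3+1 evolutions of selected relativistic stars~\cite{Brito25}. Static zero modes, at which excited SBSs bifurcate into chains and rings, were discovered in Ref.~\cite{LHR}. In the work closest to ours, Liang~\cite{Liang} followed the static $\ell=2$ zero mode of one-node stars up to $\lambda\approx3000$ and found it on the candidate stable branch for $\lambda\gtrsim15$. Since a zero mode generically changes the number of unstable modes, Ref.~\cite{Liang} concluded that the branch is not stable in its entirety. Which stars are unstable, and how quickly the instability develops, were left open.

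Here we answer both questions at strong coupling. We prove that all one-node stars with $\lambda(1-\omega)$ above a constant, in a range that includes the candidate stable branch, have a growing $\ell=2$ mode. The number of unstable multipoles is of order $\sqrt{\lambda(1-\omega)}$ or more, and the fastest growth rate has a lower bound independent of $\lambda$. We also show that static zero modes must satisfy $1-\omega=O(1/\lambda)$, and that the branch has a zero mode, static or current-carrying, for every $\ell$ from $2$ up to a multiple of $\sqrt\lambda$.

The mechanism is that the node becomes a spherical dark soliton. The transverse instability of planar dark solitons is due to Kuznetsov and Turitsyn~\cite{KT}. For condensates in a fixed trap, spherical ones were studied numerically and by effective membrane equations in Refs.~\cite{Wang,Kevrekidis}. Our instability criterion is a gravitational version of that of Jones and Grillakis for the nonlinear Schr\"odinger equation~\cite{Jones,Grillakis}, proved with an Evans function as in Ref.~\cite{Pego}. The new step is to carry these ideas through with a dynamical metric, whose perturbation enters the low multipoles at leading order.

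Section~\ref{sec:frame} sets up the model and the time-dependent perturbations. Boundary conditions, the two types of zero modes and the instability criterion are the subject of Sec.~\ref{sec:bc}. In Sec.~\ref{sec:scale} we determine the limiting form of the stars. The main theorem is stated and proved in Sec.~\ref{sec:res}, and Sec.~\ref{sec:concl} discusses what remains open.

\section{Framework}\label{sec:frame}
\subsection{The model and ansatz}
We set $4\pi G$ and the scalar mass to one, as in Ref.~\cite{Liang}. The field equations are
\begin{equation}
R_{\mu\nu}=4\re(\Psi^*_{,\mu}\Psi_{,\nu})+2Ug_{\mu\nu},\qquad \nabla^2\Psi=U_1\Psi,\qquad U=|\Psi|^2+\lambda|\Psi|^4,
\end{equation}
where $U_j$ is the $j$th derivative of $U$ with respect to $|\Psi|^2$. Sections~\ref{sec:frame} and~\ref{sec:bc} do not use the form of the self-interaction, so they also apply to solitonic BSs. An SBS is a regular, asymptotically flat solution
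\begin{equation}
g=-f\,dt^2+\frac{dr^2}{N}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \Psi=\psi(r)e^{-i\omega t},
\end{equation}
with $f=N\sigma^2$, $N=1-2m/r$, $\sigma(\infty)=1$, $0<\omega<1$ and exponentially decaying $\psi$. A dot denotes the derivative with respect to proper radial distance $s$, and a prime denotes $d/dr$. We write
\begin{equation}
\Omega=\frac{\omega}{\sqrt f},\quad a=\frac{\dot f}{2f},\quad w=\frac{\dot r}{r},\quad A=r^2\sqrt f,\quad D=\frac1A\frac{d}{ds}A\frac{d}{ds}.
\end{equation}

\subsection{The equations of motion}
With energy density $\rho=\dot\psi^2+\Omega^2\psi^2+U$ and radial pressure $p=\rho-2U$, the background obeys $\sigma'\ge0$ and
\begin{subequations}\label{bg}
\begin{align}
D\psi&=(U_1-\Omega^2)\psi, & \dot p&=-a(\rho+p)-4w\dot\psi^2,\label{bg1}\\
m'&=r^2\rho, & a/w&=(m+r^3p)/(rN),\label{bg2}\\
\dot a+(a+2w)a&=4\Omega^2\psi^2-2U, & \dot w+(a+2w)w&=r^{-2}-2U.\label{bg3}
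\end{align}
\end{subequations}

\subsection{Time-dependent perturbations}
Polar perturbations of BSs were formulated in Ref.~\cite{Yoshida}. We need a version that remains regular at zero frequency. Let $Y$ be a spherical harmonic of degree $\ell\ge2$, and put $L=\ell(\ell+1)$. Lower-case Latin indices, $\nabla_a$, $\Box$ and the scalar curvature $\mathcal R$ refer to the $(t,r)$ plane. Capital indices are angular, and $w_a=\nabla_a\ln r$. In the Regge--Wheeler gauge~\cite{RW}, we take
\begin{equation}
\begin{gathered}
g^{(1)}_{ab}=k_{ab}Y,\qquad g^{(1)}_{AB}=Kg_{AB}Y,\qquad \Psi^{(1)}=\Phi Y,\\
k_{tt}=fH,\quad k_{rr}=H/N,\quad k_{tr}=\sigma h,\quad \Phi=(\psi_1+i\psi_2)e^{-i\omega t}.
\end{gathered}
\end{equation}
The functions $H,h,K,\psi_1,\psi_2$ are real and proportional to $e^{\kappa t}$, with $\kappa\ge0$.

Since $k_{ab}$ is trace-free, the trace-free angular equation holds identically. The standard formulas~\cite{GS,KIS} give $2R^{(1)}_{aA}=(\nabla^bk_{ab}-\nabla_aK)\partial_AY$ and, up to a multiple of $g_{ab}$,
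\begin{align*}
2R^{(1)}_{ab}/Y={}&(-\Box+L/r^2+2\mathcal R)k_{ab}+2\nabla_{(a}\nabla^ck_{b)c}+2w^c(2\nabla_{(a}k_{b)c}-\nabla_ck_{ab})\\
&-2\nabla_a\nabla_bK-4w_{(a}\nabla_{b)}K .
\end{align*}
The $(aA)$ equation is therefore
\begin{equation}\label{Z}
\nabla_aK=Z_a,\qquad Z_a\equiv\nabla^bk_{ab}-J_a,\qquad J_a\equiv8\re(\Psi^*_{,a}\Phi).
\end{equation}
We use it to eliminate $K$. With $\mathcal B_{ab}=\nabla_a\nabla_b\Psi+2w_{(a}\nabla_{b)}\Psi$, the $(ab)$ equation, up to its trace, and the scalar equation become
\begin{gather*}
(-\Box+L/r^2+2\mathcal R-4U)k_{ab}+2w^c(2\nabla_{(a}k_{b)c}-\nabla_ck_{ab})-4w_{(a}\nabla^ck_{b)c}+16\re(\mathcal B^*_{ab}\Phi)=0,\\
(\Box+2w^a\nabla_a-L/r^2-U_1)\Phi-2U_2\Psi\re(\Psi^*\Phi)-k^{ab}\mathcal B_{ab}-J^a\Psi_{,a}=0 .
\end{gather*}
Let $\mathbf e_0,\mathbf e_1$ be the static orthonormal frame and $\hat\kappa=\kappa/\sqrt f$. The components of $k_{ab}$ along $\mathbf e_0\pm\mathbf e_1$ are $2(H\pm h)$. On them, $\nabla_{\mathbf e_0}$ acts as $\hat\kappa\mp2a$, and the terms with first derivatives act as $4w\nabla_{\mathbf e_0}-2w\nabla_{\mathbf e_1}$. Setting $T=-D+L/r^2+\hat\kappa^2$ and using \eqref{bg}, we obtain
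\begin{subequations}\label{sys}
\begin{align}
(T+V_0)H+4(w-a)\hat\kappa h-8b_1\psi_1&=0,\\
(T+V_0)h+4(w-a)\hat\kappa H-8b_2\psi_2&=0,\label{sysh}\\
(T+V_1)\psi_1+2\Omega\hat\kappa\psi_2-b_1H&=0,\\
(T+V_2)\psi_2-2\Omega\hat\kappa\psi_1+b_2h&=0,\label{sys2}
\end{align}
\end{subequations}
where
\begin{align*}
V_0&=4a^2-16\Omega^2\psi^2+4U, & b_1&=(2\Omega^2-U_1)\psi+2a\dot\psi,\\
V_1&=U_1+2\psi^2U_2-\Omega^2+8\dot\psi^2, & b_2&=2\Omega[\dot\psi+(w-a)\psi],\\
V_2&=U_1-\Omega^2-\gamma/r^2, & \gamma&=8r^2\Omega^2\psi^2 .
\end{align*}
At $\kappa=0$, the pair $(H,\psi_1)$ decouples and obeys the static equations of Ref.~\cite{Liang}. For $L=2$, these have the translation solution
\begin{equation}\label{trans}
H=-2a/\sqrt f,\qquad \psi_1=\dot\psi/\sqrt f,
\end{equation}
as one checks by differentiating the first equations in \eqref{bg1} and \eqref{bg3}.

To recover the remaining field equations, take any solution of \eqref{sys} and any $K$. Put $\tilde Z_a=Z_a-\nabla_aK$ and $X_a=r^2\tilde Z_a$. The scalar equation then has residual $-\tilde Z^a\Psi_{,a}Y$, and the Einstein equations have residuals
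\[
E_{ab}=\big(r^{-2}\nabla_{(a}X_{b)}+\tau_1g_{ab}\big)Y,\qquad E_{aA}=\tfrac12\tilde Z_a\partial_AY,\qquad E_{AB}=\tau_2g_{AB}Y
\]
for some functions $\tau_1,\tau_2$. The Bianchi identity $\nabla^\mu E_{\mu\nu}=-4\re[\Psi^*_{,\nu}(\nabla^2-U_1)\Psi]$ gives
\begin{equation}\label{bianchi}
\begin{gathered}
2r^2\tau_2=-\nabla^bX_b,\\
2\nabla^b\nabla_{(a}X_{b)}+2w_a\nabla^bX_b-L\tilde Z_a-8\re(\Psi^*_{,a}\Psi_{,b})X^b=-2\nabla_a(r^2\tau_1).
\end{gathered}
\end{equation}
Let $F_{ab}=\nabla_aZ_b-\nabla_bZ_a$. After commuting derivatives, the left side of the second line equals a gradient plus
\[
r^{-2}\nabla^b(r^4F_{ba})+(r^2\mathcal R+\Box r^2-L)\tilde Z_a-\big[4r\nabla_a\nabla_br+8r^2\re(\Psi^*_{,a}\Psi_{,b})\big]\tilde Z^b .
\]
On the background, the square bracket is $r^2(\mathcal R-4U)g_{ab}$, and $\Box r^2=2-4r^2U$. Hence
\begin{equation}\label{prop}
r^{-2}\nabla^b(r^4F_{ba})-(L-2)\tilde Z_a=\nabla_a\Theta,
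\end{equation}
where $\Theta$ is linear in the perturbation.

\section{The boundary conditions and the instability criterion}\label{sec:bc}
\subsection{Boundary conditions}
In terms of $\xi=(H/\sqrt8,h/\sqrt8,\psi_1,\psi_2)$, the system \eqref{sys} reads $D\xi=\mathbf V\xi$. The couplings through $b_2$ and $\Omega\hat\kappa$ are antisymmetric, and the others are symmetric. We allow all real $L\ge6$.

At the origin, the four \emph{regular} solutions form a matrix $\Xi=r^\ell(\mathbf 1+O(r))$. At large $r$, we have $r(w-a)\to1$, and the form $\hat\kappa^2-4\hat\kappa/r+6/r^2$ is positive definite. Thus, beyond some radius $R$, the symmetric part of $\mathbf V$ exceeds a positive multiple of $\kappa^2+r^{-2}$, with an additional mass gap for $\psi_1$ and $\psi_2$. By the Lax--Milgram theorem, each value $\xi(R)$ determines a unique exterior solution of finite energy, which we call \emph{decaying}. We write $\dot\xi(R)=\Lambda\xi(R)$ for these solutions. Uniform energy bounds and uniqueness make $\Lambda$ continuous in $(\kappa,L)$, including at $\kappa=0$. For $\kappa>0$, the decay is exponential.

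\begin{lemma}\label{lem:true}
A nonzero regular decaying solution of \eqref{sys} with $\kappa>0$ and integer $\ell\ge2$ defines a smooth solution of all the linearized field equations, which is not pure gauge.
\end{lemma}
\begin{proof}
Let $F$ be the Hodge dual of $F_{ab}$. The curl of \eqref{prop} is $\nabla^a[r^{-2}\nabla_a(r^4F)]=(L-2)F$. Multiply by $r^4F\sqrt f$ and integrate over $s$. Since $F=O(r^{\ell-2})$ at the origin, there are no boundary terms, and the remaining terms all have the same sign. Hence $F=0$, and $K=Z_t/\kappa$ solves \eqref{Z}. Now \eqref{bianchi} gives $\tau_2=0$ and $\kappa\tau_1=0$.

At the origin, $F=0$ forces the coefficient of $r^\ell$ in $h$ to vanish. By the parity of the coefficients of \eqref{sys}, the functions $H,K,\psi_1,\psi_2,h/r$ are then $r^\ell$ times even functions. Equation~\eqref{Z} gives $K-H=O(r^{\ell+2})$, so the perturbation is smooth. For $\ell\ge2$, the Regge--Wheeler gauge has no residual freedom.
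\end{proof}
We call such a solution a \emph{growing mode}.

\subsection{Two types of zero modes}
A \emph{static zero mode} is a nonzero regular decaying solution with $\kappa=0$ and $h=\psi_2=0$. These are the modes of Refs.~\cite{LHR,Liang}. They form the kernel of
\begin{equation}
\cQ^+_L=\int\Big\{\tfrac18\big[\dot H^2+(L/r^2+V_0)H^2\big]+\dot\psi_1^2+(L/r^2+V_1)\psi_1^2-2b_1H\psi_1\Big\}A\,ds .
\end{equation}
A \emph{current zero mode} has instead $H=K=\psi_1=0$ and obeys \eqref{Z}, which here reads $\dot h+2ah=-8\Omega\psi\psi_2$. It is stationary and carries a circulating Noether current. Given this first-order equation, \eqref{sysh} is equivalent to
\begin{equation}\label{hsol}
(L-\gamma)h=-8\Omega r^2(\psi\dot\psi_2-\dot\psi\psi_2).
\end{equation}
Assume $L>\max\gamma$. Then \eqref{sys2} becomes the Sturm--Liouville equation of
\begin{equation}\label{Qm}
\cQ^-_L=\int\Big\{\dot\psi_2^2+\Big(\frac L{r^2}+U_1-\Omega^2\Big)\psi_2^2+\frac{8\Omega^2r^2}{L-\gamma}(\psi\dot\psi_2-\dot\psi\psi_2)^2\Big\}A\,ds .
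\end{equation}
Conversely, if $h$ is defined by \eqref{hsol}, the Sturm--Liouville equation multiplied by $\psi$ gives back the first-order equation. We denote by $i_\pm$ the number of negative directions of $\cQ_L^\pm$.

\begin{lemma}\label{lem:crit}
Let $\ell\ge2$ and $L>\max\gamma$. If $\cQ^\pm_L$ have trivial kernels and $i_++i_-$ is odd, the SBS has a growing mode of multipole $\ell$.
\end{lemma}
\begin{proof}
The continuous function $\mathcal E(\kappa,L)=\det(\dot\Xi-\Lambda\Xi)|_{r=R}$ vanishes exactly when a regular solution decays. Suppose that the symmetric part of $\mathbf V$ is positive everywhere. Then $A\,\xi\cdot\dot\xi$ increases along every nonzero solution, so it is positive for regular solutions and negative for decaying ones. Hence $\det\Xi>0$, the matrix $\dot\Xi\Xi^{-1}-\Lambda$ has positive symmetric part, and $\mathcal E>0$. This applies for large $\kappa$.

At $\kappa=0$, we have $\mathcal E=\mathcal E_+\mathcal E_-$, with one factor for $(H,\psi_1)$ and one for $(h,\psi_2)$. By the same argument, both are positive for large $L$. By the Morse index theorem, $i_+$ is the number of zeros of $\det\Xi$ in $(0,R)$ plus the number of negative eigenvalues of $\dot\Xi\Xi^{-1}-\Lambda$, both taken in the first sector. Thus $\mathcal E_+$ has sign $(-1)^{i_+}$.

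In the second sector, \eqref{prop} with $K=0$ gives
\[
(f/\sigma)\,(r^4Z_t'/\sigma)'=(L-2)r^2Z_t .
\]
By the maximum principle, no nonzero solution of this equation is both regular and decaying. The kernel of the map $(h,\psi_2)\mapsto Z_t$ is the solution space of the Sturm--Liouville equation. It contains exactly one regular and one decaying solution, up to scale. In bases adapted to this kernel, the determinant $\mathcal E_-$ therefore factors into the Sturm--Liouville Wronskian and a continuous function of $L$ that never vanishes. The Wronskian has sign $(-1)^{i_-}$, and letting $L\to\infty$ shows that the other factor is positive.

Hence $\mathcal E(0,L)<0$, and $\mathcal E$ vanishes at some $\kappa>0$.
\end{proof}

\section{Scalings and limiting solutions}\label{sec:scale}
From now on, all SBSs are massive and have one node, at $r=r_0$, with $\psi>0$ outside it.

By \eqref{bg2}, $p\ge0$ implies $a>0$, and by \eqref{bg1}, $a>0$ implies $\dot p<0$. Since $a>0$ near infinity, continuing inward shows that $p>0$ everywhere and that $p$ and $\Omega$ decrease. At a critical point of $\psi$, we must have $\Omega^2>U_1$, since otherwise $|\psi|$ would grow without bound from there on. All critical points are therefore strict maxima of $|\psi|$. There are exactly two, at $r=0$ and at some $r_1>r_0$.

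We define
\begin{equation}
\delta=\Omega(0)^2-1>0,\qquad \Omega^2=1+\delta u,
\end{equation}
so that $u$ decreases from $u(0)=1$. We fix an arbitrary $\delta_{\max}$ and consider the range
\begin{equation}\label{range}
\omega\ge3/4,\qquad \delta\le\delta_{\max}.
\end{equation}
In it, $1\ge N\ge f\ge\omega^2/(1+\delta)$. The letters $c$ and $C$ denote positive constants independent of the star. Bounds that are uniform over all stars will follow by contradiction from statements about sequences, so we pass to subsequences freely.

\subsection{Strong coupling}
Set
\begin{equation}
\ve^2=\frac2{\lambda\delta},\qquad x=\sqrt{\frac2\lambda}\,r,\qquad \psi=\frac{\delta\ve}2P,\qquad n=u-P^2,\qquad q=\frac{\dot u}{\Omega^2}=-\frac{2a}\delta,
\end{equation}
where $s,a,w,A,D$ are now measured in the units of $x$. Then $|P|<1$ and
\begin{equation}\label{scaled}
\ve^2DP=-nP,\qquad \dot q+(a+2w)q=-P^2\big(1+2\delta u-\tfrac12\delta P^2\big).
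\end{equation}
Putting $P^2=u_+\equiv\max(u,0)$ and dropping $\ve\dot P$ gives the fluid star of Ref.~\cite{Colpi}. In its interior, with $y=\Omega^2$ and $z=x^2/8$,
\begin{equation}\label{fluid}
r^2\rho=z(y-1)(3y+1),\qquad r^2p=z(y-1)^2 .
\end{equation}
For $\delta=0$, it reduces to $u=\sin x/x$. Its radius $x_s$ is finite. Indeed, if $u$ stayed positive, \eqref{bg2} would give both $du/dx\le-xu/3$ and $u\ge c/x$ for $x\ge1$, which are incompatible.

\begin{lemma}\label{lem:bg}
Along a sequence of SBSs in the range \eqref{range} with $\ve\to0$, the function $u$ converges in $C^1_{\rm loc}$ to that of a fluid star, and $c\delta\le1-\omega\le C\delta$. The node $x_0$ tends to a point $x_*\in(0,x_s)$ at which
\begin{equation}\label{node}
q=-\frac{4wu}{2y+1}.
\end{equation}
With $u_0=u(x_0)$ and $\zeta=(s-s_0)\sqrt{u_0/2}/\ve$, we have $P/\sqrt{u_0}\to\tanh\zeta$ in $C^2_{\rm loc}$. On compact subsets of $[0,x_s)$,
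\begin{equation}\label{nest}
|n|\le C\big(\ve^2+e^{-c|s-s_0|/\ve}\big).
\end{equation}
\end{lemma}
\begin{proof}
\emph{The profile.} The inequality $p\le p(0)$ gives $\ve^2\dot P^2\le1+|u|$. By \eqref{bg2} and \eqref{scaled}, $u$ is then bounded in $C^2_{\rm loc}$. Magnify by $1/\ve$ around any bounded sequence of points. In the limit, $P$ is a bounded solution of $\Delta P=(P^2-u)P$ with constant $u$, either on the line or radial in $\mathbb R^3$. If $u\le0$, it vanishes. If $u>0$, it is $\pm\sqrt u$, or a kink on the line, or it satisfies $\sup P^2<u$. In the last case, Sturm comparison would give the SBS more than one node. Hence $P^2-u_+$ and $\ve\dot P$ tend to zero, uniformly as $|s-s_0|/\ve\to\infty$, and the limit is a fluid star.

Beyond any $x>x_s$, we have $n\le-c$, so $P$ decays exponentially at a rate of at least $c/\ve$. Integrating the equation for $q$ shows that $(1-\omega^2)/\delta=-u(\infty)$ lies between positive constants. Also $x_*\le x_s$, since $u(x_1)>0$. If $x_*<x_s$, the limit at the node must be the kink, and $x_0/\ve\to\infty$. Away from the node,
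\[
\big[-\ve^2D+|P|(|P|+\sqrt u)\big](|P|-\sqrt u)=\ve^2D\sqrt u=O(\ve^2),
\]
and the maximum principle gives \eqref{nest}.

\emph{The position of the node.} The function $e=\ve^2\dot P^2-n^2/2$ satisfies
\begin{equation}\label{force}
\dot e=-n\dot u-2(a+2w)\ve^2\dot P^2,\qquad \frac{d}{ds}(A^2e)=A^2n\,[-\dot u-(a+2w)n].
\end{equation}
If $x_*=0$, integrate the first identity from $0$ to $x_s/2$. Since $e(0)\le0$, this gives $-C\ve^4\le C\ve-c\ve/x_0$, which is impossible.

If $x_*=x_s$, consider $J=[x_s-\eta,x_1]$ with $\eta$ small and fixed. On $J$, both $u>0$ and $P^2$ are small, while $-\dot u\ge c$. At a negative interior minimum of $n$, we would have $2P\dot P=\dot u$ and
\[
Dn=Du+2P^2n/\ve^2-2\dot P^2<\big(\delta-\tfrac12P^{-2}\big)\dot u^2<0 .
\]
So there is no such minimum, and $n\ge-C\ve^2$ on $J$. Since $e(x_1)\le0$, the second identity in \eqref{force} gives $\int_Jn_+\,ds\le C\ve^2$. On the other hand, $n>0$ on $[x_0,x_1]$, and there
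\[
\ve^2(A\dot P)(s_0)=\int_{s_0}^{s_1}AnP\,ds\le C\dot P(s_0)(s_1-s_0)\int_{s_0}^{s_1}n\,ds .
\]
This is a contradiction, because $s_1-s_0\to0$.

Finally, integrate the first identity across a fixed neighborhood of $x_*$. For the kink, $\int n\,d\zeta=2u$ and $\int\ve^2\dot P^2d\zeta=2u^2/3$. Hence $-\dot u=\frac23(a+2w)u$ at $x_*$, which is \eqref{node}.
\end{proof}

We also need an inequality for the fluid star. Its density decreases outward, so \eqref{bg2} gives $y(\bar r)\ge y+y\rho(r^2-\bar r^2)/3$ for $\bar r\le r$, where unmarked quantities are evaluated at $r$. Since $\rho$ is a convex function of $y$, integration gives
\begin{equation}\label{mean}
\frac mr\ge\frac{r^2\rho}3\Big[1+\frac2{15}zy(6y-2)\Big].
\end{equation}
Now $\gamma=16zy(y-1)\le\frac{16}3r^2\rho$ and $zy(6y-2)\ge2r^2\rho$. Thus $\gamma\ge6$ would imply $m/r\ge39/80$. This violates Buchdahl's bound $m/r\le4/9$ for perfect fluids with nonincreasing density~\cite{Buchdahl}. Since $P^2\le u_++o(1)$ and $P$ decays exponentially outside the star, we conclude that
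\begin{equation}\label{gamma}
\max\gamma\le6-c\qquad\text{for small }\ve .
\end{equation}

\subsection{The Newtonian end}\label{sec:newt}
Suppose instead that $\delta\to0$ with $\lambda\delta$ bounded. In this subsection, we set $x=\sqrt\delta\,r$, $\psi=\delta P/2$ and $n=u-\lambda\delta P^2/2$. The equations tend to the Gross--Pitaevskii--Poisson system
\begin{equation}\label{GPP}
\Delta P=-nP,\qquad \Delta u=-P^2 .
\end{equation}
Since $n\le1$, we have $|P|\ge|P(0)|/2$ on a fixed interval, and $u(x_0)>0$ then bounds $|P(0)|$ from above. It is also bounded from below, since otherwise $P/P(0)\to\sin x/x$, which has many nodes. So the solutions converge locally to a nonzero solution of \eqref{GPP}.

The limit is global. A blow-up would require a point with $n<0$ and $|P|$ increasing, and the SBSs would inherit that point. The limit also reaches $u<0$. Otherwise $\int xP^2dx<\infty$ and $u\ge c/x$; as $|P|$ is eventually monotone, $n\ge c/x$ at large $x$, and there would be infinitely many nodes. Consequently $P$ decays exponentially, uniformly along the sequence, and
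\begin{equation}\label{weak}
\max\gamma=O(\delta),\qquad 1-\omega=O(\delta).
\end{equation}
In particular, within \eqref{range}, $\lambda(1-\omega)\to\infty$ implies $\lambda\delta\to\infty$, that is, $\ve\to0$.

\section{Results}\label{sec:res}
The range of unstable multipoles is set by the background at the node, through
\begin{equation}
L_c=\tfrac12r_0^2\big[\Omega(r_0)^2-1\big]=\frac{x_0^2u_0}{2\ve^2}.
\end{equation}
By Lemma~\ref{lem:bg}, $L_c/[\lambda(1-\omega)]$ lies between positive constants for small $\ve$.

\begin{theorem}
Fix $\delta_{\max}>0$ and $0<\eta<1/2$. There are constants $c,C>0$ such that every one-node massive SBS in the range \eqref{range} with $\lambda(1-\omega)\ge C$ has the following properties.
\begin{itemize}
\item[(a)] It has no static zero mode with $\ell\ge2$.
\item[(b)] It has a growing mode for $\ell=2$, and for every $\ell\ge2$ with $L\le(1-\eta)L_c$.
\item[(c)] The growing modes with $L_c/4\le L\le L_c/2$ have $\kappa\ge c(1-\omega)$.
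\end{itemize}
Moreover, fix $\lambda\ge C$ and a continuous family of one-node SBSs in the range \eqref{range} that starts at the Newtonian limit $\delta\to0$.
\begin{itemize}
\item[(d)] For every $\ell\ge2$, if the family reaches $\lambda(1-\omega)=C\ell^2$, it has a static or current zero mode of multipole $\ell$ before that point. For $\ell\ge C$, it has a current zero mode at which $|L/L_c-1|\le\eta$.
\end{itemize}
\end{theorem}

The theorem uses no numerical input. Published data serve only to place the candidate stable branch inside \eqref{range}. All maximum-mass stars in Table~1 of Ref.~\cite{Liang} have $\omega>0.83$ and $2\lambda\psi(0)^2<0.97$, and $\delta\simeq2\lambda\psi(0)^2$ at strong coupling. As $\lambda$ grows, these values settle to those of the fluid star of maximum mass.

\subsection{Static perturbations}\label{sec:static}
We show that, for small $\ve$, the form $\cQ_L^+$ is nonnegative for some fixed $L\in(2,6)$. Since it increases strictly with $L$, this proves (a) and gives $i_+=0$ for all $\ell\ge2$.

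With $H=\delta v$ and $\psi_1=\delta\ve\phi/2$, the form is a positive multiple of
\[
\cQ_L=\int\Big\{\ve^2\dot\phi^2+W\phi^2-2\beta\phi v+\tfrac12\Big[\dot v^2+\Big(\frac2{x^2}+V_0\Big)v^2\Big]+\frac{L-2}{x^2}\big(\ve^2\phi^2+\tfrac12v^2\big)\Big\}A\,ds,
\]
where
\[
W=3P^2-u+2\ve^2/x^2+2\delta^2\ve^4\dot P^2,\qquad \beta=(\Omega^2+\delta n)P+2\delta\ve^2a\dot P .
\]
The translation solution \eqref{trans} is $(\phi_0,v_0)=(\dot P,q)/\sqrt f$. It lies in the kernel of $\cQ_2$, and $v_0<0$. It suffices to consider $(\phi,v)$ with compact support in $(0,\infty)$. We write
\[
\phi=\tau\phi_0-G,\qquad v=(\tau-B)v_0,
\]
where the constant $\tau$ is chosen so that $G(x_0)=0$. Then $\cQ_2[\phi,v]=\cQ_2[G,Bv_0]$, and the equation for $v_0$ gives
\begin{equation}\label{rep}
\cQ_2=\int\big(\tfrac12v_0^2\dot B^2+\mathcal J\big)A\,ds,\qquad
\mathcal J=\ve^2\dot G^2+WG^2-2\beta v_0BG+\beta v_0\phi_0B^2 .
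\end{equation}
Fix a compact interval $I\subset(0,x_s)$ with $x_*$ in its interior. By \eqref{nest}, at the ends of $I$ the derivatives $\dot P$ and $\ddot P$ are bounded, and $P\dot P\le-c$. Hence $x_1\in I$, and $P\dot P<0$ outside $I$.

\paragraph{Outside $I$.}
Here $\ve|\dot P|\le C|P|$. On the inner side, this holds because $|P|\ge c$. On the outer side, $j=-\ve\dot P/P$ obeys $\ve\,dj/ds=j^2+n-\ve(a+2w)j$, and it would blow up if it were large. Moreover, $\Omega^2+\delta n\ge2\omega^2-1-o(1)\ge\frac18-o(1)$. Therefore $\beta$ has the sign of $P$, and $\beta v_0\phi_0\ge0$. By the equation for $\phi_0$,
\[
\mathcal J=\ve^2\phi_0^2\Big[\frac{d}{ds}\frac G{\phi_0}\Big]^2+\beta v_0\phi_0\Big(\frac G{\phi_0}-B\Big)^2+\frac{\ve^2}A\frac d{ds}\Big(\frac{A\dot\phi_0G^2}{\phi_0}\Big).
\]
So the complement of $I$ contributes at least $-C\ve^2\max_{\partial I}G^2$ to \eqref{rep}.

\paragraph{Inside $I$.}
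An approximate solution of $(-\ve^2D+W)S=\beta$ that vanishes at the node is
\[
S=\frac{\Omega^2P}{2u}+\frac{1+2\delta u_0}{2\sqrt{u_0}}\,\zeta\sech^2\zeta .
\]
The first term leaves the leading residual $-nP(\Omega^2/u+\delta)$. The second cancels it in the limit, because
\[
(-\partial_\zeta^2+4-6\sech^2\zeta)(\zeta\sech^2\zeta)=4\sech^2\zeta\tanh\zeta .
\]
By \eqref{nest}, the full residual $\varrho$ is $O(\ve^2+e^{-c|\zeta|})$, and it tends to zero at each fixed $\zeta$. Thus $\int_I|\varrho|\,ds$ and $\int_I\varrho^2ds$ are $o(\ve)$.

Put $V=Bv_0$ and $G=SV+\tilde G$, so that $\tilde G(x_0)=0$. Up to boundary terms with coefficients $O(\ve^2)$,
\begin{align*}
\int_I\mathcal JA\,ds=\int_I\Big\{&\beta v_0(\phi_0-Sv_0)B^2+\ve^2\dot{\tilde G}^2+W\tilde G^2\\
&+\varrho V(SV+2\tilde G)+\ve^2S^2\dot V^2+2\ve^2\dot V(S\dot{\tilde G}-\dot S\tilde G)\Big\}A\,ds .
\end{align*}
Write $\tilde G=P\vartheta$. Up to boundary terms of the same size, the part quadratic in $\tilde G$ is at least $\int_I(\ve^2P^2\dot\vartheta^2+2P^4\vartheta^2)A\,ds$. Near the node, $P$ is comparable to $\zeta$. The Poincar\'e inequality with weight $\zeta^2$ on each side then shows that this part controls
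\[
\|\tilde G\|_\ve^2=\int_I(\ve^2\dot{\tilde G}^2+\tilde G^2)\,ds .
\]
The functions $S$, $\ve\dot S$ and $\dot v_0$ are bounded, and $\ve\max\tilde G^2\le C\|\tilde G\|^2_\ve$. Hence the second line and all boundary terms cost at most a small fraction of $\|\tilde G\|_\ve^2$, plus $o(\ve)\|B\|^2_{H^1(I)}$.

For the remaining term, let $\bar A=A/f$ and $\Gamma=\Omega^2n/2+\delta n^2/4$. The definitions and \eqref{scaled} give the exact identities
\begin{align*}
\beta\dot P&=-\dot\Gamma+q\big(\tfrac12\Omega^4+\delta\Omega^2n-\delta^2\ve^2\dot P^2\big),\\
\frac d{ds}(\bar Aq)&=\bar A\big[2\Gamma-u(1+\tfrac32\delta u)+\delta q^2\big].
\end{align*}
We integrate $\dot\Gamma$ by parts and complete the square with the first term of \eqref{rep}. The result is
\begin{equation}\label{lower}
\begin{aligned}
\cQ_L\ge{}&\int_I\Big\{\tfrac12(q\dot B+2\Gamma B)^2+\Pi B^2+\frac{L-2}{x^2}\Big[\ve^2(\tau\dot P-\sqrt fG)^2+\tfrac12q^2(\tau-B)^2\Big]\Big\}\bar A\,ds\\
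&+c\|\tilde G\|_\ve^2-o(\ve)\|B\|_{H^1(I)}^2,
\end{aligned}
\end{equation}
where
\[
\Pi=-u(1+\tfrac32\delta u)\Gamma+q^2\big(\delta\Gamma+\delta\Omega^2n-\delta^2\ve^2\dot P^2+\tfrac12\Omega^4-\beta S\big).
\]
Both $\Gamma$ and $\Pi$ are $O(\ve^2+e^{-c|\zeta|})$.

Suppose that $\cQ_L$ takes a negative value on each star of the sequence, and normalize $\tau^2+\|B\|^2_{H^1(I)}+\|\tilde G\|^2_\ve=1$. Then \eqref{lower} implies $\|B-\tau\|_{H^1(I)}^2+\|\tilde G\|^2_\ve=O(\ve)$. So $B-\tau\to0$ uniformly, $\tau$ stays away from zero, and $G$ is bounded in $L^2(I)$. Dominated convergence gives
\begin{equation}\label{Lstar}
\cQ_L\ge\tau^2\,\frac{\bar A(x_0)}{x_0^2}\,\big(L-L_*+o(1)\big)\int_I\ve^2\dot P^2ds,\qquad L_*=2-\frac{3x^2}{2u^2}\int_{-\infty}^\infty\Pi\,d\zeta .
\end{equation}
Here $\Pi$ is evaluated on the kink, and all other quantities in $L_*$ on the fluid star at $x_*$. If $L_*<6$, we may choose $L\in(\max(2,L_*),6)$, and \eqref{Lstar} is the desired contradiction.

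\paragraph{The inequality $L_*<6$.}
Besides the two kink integrals used for \eqref{node}, we need
\[
\int\Gamma\,d\zeta=\tfrac13u(4y-1),\qquad \int(\tfrac12\Omega^4-\beta S)\,d\zeta=\tfrac12\big[y^2-2y(y-1)-\tfrac13(y-1)^2\big].
\]
They give
\[
\int\Pi\,d\zeta=-\tfrac16u^2(4y-1)(3y-1)+\tfrac12q^2(4y^2-2y-1).
\]
By \eqref{node}, $a/w=2(y-1)/(2y+1)$ at $x_*$. Equations~\eqref{bg2} and \eqref{fluid} then give $3N(2y-1)=(2y+1)[1+2z(y-1)^2]$. Using these relations and $x^2w^2=N$, we find
\begin{equation}\label{Lfinal}
L_*=2z(8y^2+y-3)-2+\frac{24Ny}{(2y+1)^2}.
\end{equation}
As a check, \eqref{node} says that $x_*$ is a critical point of $Au^{3/2}$, and \eqref{Lfinal} equals $-x^2\,d^2\ln(Au^{3/2})/ds^2$ there. This is the result for a membrane with the tension of a dark soliton, which is proportional to $u^{3/2}$ (compare Ref.~\cite{Kevrekidis}).

If $\delta\to0$, then \eqref{node} reads $\tan x_*=-3x_*$. Its root in $(0,\pi)$ is $x_*\approx1.76<1.8$, and
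\begin{equation}\label{530}
L_*=\tfrac23+\tfrac32x_*^2\approx5.3<6 .
\end{equation}
Otherwise $y>1$. Suppose that $L_*\ge6$. The last term of \eqref{Lfinal} is at most $8/3$, so
\begin{equation}\label{zlow}
z(8y^2+y-3)\ge8/3 .
\end{equation}
Since $8y^2+y-3\le\frac85y(6y-2)$ for all $y$, the bracket in \eqref{mean} is at least $11/9$. Inserting \eqref{mean} into $a/w=(1+2a/w)m/r+r^2p$ gives $z(42y^2-10y-10)\le9$. Together with \eqref{zlow}, this requires $120y^2-107y+1\le0$, which fails for $y\ge1$. Hence $L_*<6$ for every fluid star, and (a) is proved.

\subsection{Current-carrying perturbations and growing modes}\label{sec:current}
By \eqref{gamma}, $\cQ_L^-$ is defined for all $L\ge6$. The operator $\mathcal A=-D-n/\ve^2$ annihilates $P$, which has one node, so it has exactly one negative direction. The other terms of \eqref{Qm} are positive. Therefore, if $\cQ_L^-$ takes a negative value, then $i_-=1$ and its kernel is trivial.

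Consider a sequence with $\ve\to0$ and $L/L_c\to k^2$. For a compactly supported $\psi_2=\chi(\zeta)$, a positive multiple of $\cQ_L^-$ equals
\begin{equation}\label{planar}
\int\Big[\chi_\zeta^2+(k^2-2\sech^2\zeta)\chi^2+\frac{\gamma_*(\chi_\zeta\tanh\zeta-\chi\sech^2\zeta)^2}{L-\gamma_*\tanh^2\zeta}\Big]d\zeta+o(1),
\end{equation}
where $\gamma_*<6$ is the fluid value at $x_*$. There are three cases.
\begin{itemize}
\item If $k=0$, take $\chi=\max(|\tanh\zeta|,b)$ with $b>0$ small, and cut it off slowly at large $|\zeta|$. The region $|\tanh\zeta|<b$ contributes $O(b^3)$. The rest contributes $-2b(1-b^2)$, plus an arbitrarily small cutoff error. So \eqref{planar} is negative.
\item If $0<k<1$, then $L\to\infty$ and the last term disappears. A cutoff of $\sech\zeta$ makes \eqref{planar} negative, since $\sech\zeta$ is the ground state of $-\partial_\zeta^2-2\sech^2\zeta$, with eigenvalue $-1$.
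\item If $k>1$, then $\cQ_L^-$ is positive. Indeed, $n\le u_0\sech^2\zeta+o(1)$ uniformly, and $n<0$ for $x\ge x_s+1$. Use a partition of unity to separate a small fixed neighborhood of $x_*$ from the rest. Then $\ve^2(\mathcal A+L/x^2)$ is positive on both parts, and the partition costs only $O(\ve^2)$.
\end{itemize}
Thus, for small $\ve$, the kernel of $\cQ^-_L$ is trivial in both of the following ranges, and
\begin{equation}\label{index}
i_-=1\quad\text{for }6\le L\le(1-\eta)L_c,\qquad i_-=0\quad\text{for }L\ge(1+\eta)L_c .
\end{equation}
The value $k=1$ is the planar threshold of Ref.~\cite{KT}. Since $i_+=0$, Lemma~\ref{lem:crit} proves (b).

\subsection{The growth rate}
Let $\|\chi\|^2=\int\chi^2x^{-2}A\,ds$. The last two cases above also show that $\mathcal A\chi=-\hat L\chi/x^2$ has a ground state with $\hat L=(1+o(1))L_c$. It decays exponentially for $x\ge x_s+1$, and $\mathcal A\ge0$ on its orthogonal complement. Split $\psi_2=\psi_2^\parallel+\psi_2^\perp$ accordingly.

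Take a growing mode with $L_c/4\le L\le L_c/2$. Write \eqref{sys} in the units of $x$, multiply its four equations by $H/8$, $h/8$, $\psi_1$ and $\psi_2^\perp-\psi_2^\parallel$, add them, and integrate against $A\,ds$. The terms are estimated as follows.
\begin{itemize}
\item The terms without $\kappa$ or $b_2$ are at least $c\ve^{-2}\|\xi\|^2$. This uses $\cQ^+_6\ge0$, the boundedness of $x^2V_0$ and $\gamma$, and the fact that $L$ and $\hat L-L$ both exceed $c\ve^{-2}$.
\item The terms with $b_2$ are $O(\ve^{-1})\|\xi\|^2$, since $|b_2|\le C/(\ve x^2)$.
\item The coupling of $H$ and $h$ is absorbed by their $\kappa^2$ terms, at a cost of $C\|\xi\|^2$.
\item The only other terms that can be negative are proportional to $\lambda\kappa\,\psi_1\psi_2^\parallel$ and $\lambda\kappa^2(\psi_2^\parallel)^2$. Since $\psi_2^\parallel$ is localized, they are at most $C\lambda(\kappa+\kappa^2)\|\xi\|^2$ in size.
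\end{itemize}
The sum vanishes, so $\lambda(\kappa+\kappa^2)\ge c\ve^{-2}=c\lambda\delta/2$. Since $\delta$ is bounded and comparable to $1-\omega$, this proves (c).

\subsection{Zero modes along a family}
For large $\lambda$, Eqs.~\eqref{gamma} and \eqref{weak} give $\max\gamma<6$ along the whole family. With respect to the weight $r^{-2}$, the essential spectra of $\cQ^\pm_L$ are bounded below by a positive constant. The indices $i_\pm$ can therefore change only at zero modes. At $\lambda(1-\omega)=C\ell^2$, we have $(i_+,i_-)=(0,1)$.

At the Newtonian end, $\lambda\delta\to0$. In the variables of Sec.~\ref{sec:newt}, with $H=\delta v$ and $\psi_1=\delta\phi/2$, the two forms tend, up to positive factors, to
\[
\cQ^-[\phi]=\int\Big[\phi_x^2+\Big(\frac L{x^2}-u\Big)\phi^2\Big]x^2dx,\qquad
\cQ^+=\cQ^-[\phi]+\int\Big[\frac12\Big(v_x^2+\frac{Lv^2}{x^2}\Big)-2P\phi v\Big]x^2dx .
\]
If the limit $\cQ^-$ is positive definite, then $i_-=0$ for the nearby stars of the sequence. If it is not, there is a $\phi\ne0$ with $\cQ^-[\phi]\le0$. A small $v$ with $\int P\phi v\,x^2dx>0$ then makes $\cQ^+$ negative, so $i_+\ge1$. In both cases $(i_+,i_-)\neq(0,1)$, and the family must pass through a zero mode.

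For large $\ell$, we have $L\ge(1+\eta)L_c$ at the point where $\ve$ becomes small enough for \eqref{index} to apply. So $i_-$ changes from $0$ to $1$ within the range of validity of \eqref{index}, at a current zero mode with $|L/L_c-1|\le\eta$. This completes the proof of the theorem.

For $1\ll\ell\ll\sqrt\lambda$, the position of this mode is explicit. Here $u=\sin x/x$ inside the star and $u=\pi/x-1$ outside, so $\delta\simeq2(1-\omega)$. The condition $L\simeq L_c$ becomes
\begin{equation}
\ell(\ell+1)\simeq\tfrac12x_*\sin x_*\;\lambda(1-\omega)\approx0.86\,\lambda(1-\omega).
\end{equation}

\section{Conclusions}\label{sec:concl}
We have proved that strongly self-interacting SBSs with one node are linearly unstable in general relativity. Reference~\cite{Liang} inferred that some part of the candidate stable branch is unstable against $\ell=2$ perturbations. We find that all of it is, except possibly for an interval $1-\omega<C/\lambda$. The stability band computed in Ref.~\cite{Nambo} lies at finite $\lambda(1-\omega)$, which indicates that this exception cannot be removed. In the unstable region, the static energy of a non-spherical deformation is positive, and the instability comes from the negative inertia of the node. At fixed $\omega$, the $e$-folding time stays bounded as $\lambda\to\infty$, whereas the light-crossing time of the star grows as $\sqrt\lambda$.

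Self-interactions also multiply the zero modes. A family that reaches a fixed $\omega<1$ has one for every $\ell$ from $2$ up to a multiple of $\sqrt\lambda$, and the static ones obey $1-\omega<C/\lambda$. The latter bound could not be read off from the tabulated zero modes of Ref.~\cite{Liang}, where $1-\omega$ falls roughly as $\lambda^{-1/2}$ between $\lambda=300$ and $1000$. A slow approach to the asymptotic regime is plausible, since the value in \eqref{530} is close to $6$.

Three limitations remain. We have not evaluated $C$, so the theorem does not decide the stability of a star at a prescribed finite coupling. For low multipoles, part (d) does not identify the type of the zero mode. By its proof, the static $\ell=2$ mode persists for all large $\lambda$ if the one-node Schr\"odinger--Poisson state has $i_+\ge1$ for $\ell=2$, a $\lambda$-independent property that we have not proved. Finally, our analysis is linear. By analogy with trapped condensates~\cite{Komineas}, we expect the current zero modes to mark bifurcations into stationary BSs containing vortex rings, which have yet to be constructed.

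\begin{thebibliography}{99}
\bibitem{Kaup} D.~J.~Kaup, Phys.\ Rev.\ \textbf{172}, 1331 (1968).
\bibitem{Ruffini} R.~Ruffini and S.~Bonazzola, Phys.\ Rev.\ \textbf{187}, 1767 (1969).
\bibitem{Colpi} M.~Colpi, S.~L.~Shapiro and I.~Wasserman, Phys.\ Rev.\ Lett.\ \textbf{57}, 2485 (1986).
\bibitem{LeePang} T.~D.~Lee and Y.~Pang, Nucl.\ Phys.\ B \textbf{315}, 477 (1989).
\bibitem{Balakrishna} J.~Balakrishna, E.~Seidel and W.-M.~Suen, arXiv:gr-qc/9712064.
\bibitem{Sanchis} N.~Sanchis-Gual, C.~Herdeiro and E.~Radu, \emph{Self-interactions can stabilize excited boson stars}, arXiv:2110.03000.
\bibitem{Brito23} M.~Brito et al., \emph{Stability and physical properties of spherical excited scalar boson stars}, arXiv:2302.08900.
\bibitem{Hao} C.-H.~Hao, W.-D.~Guo, Q.~Tan and J.~Wang, \emph{Radial spectra and dynamical signatures of excited boson stars}, arXiv:2608.06067.
\bibitem{Nambo} E.~Ch\'avez Nambo, A.~Diez-Tejedor, A.~A.~Roque and O.~Sarbach, Phys.\ Rev.\ D \textbf{109}, 104011 (2024), arXiv:2402.07998.
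\bibitem{Brito25} M.~Brito et al., \emph{Stability and collisions of excited spherical boson stars: glimpses of chains and rings}, arXiv:2506.06442.
\bibitem{LHR} C.~Liang, C.~Herdeiro and E.~Radu, \emph{Bifurcations in bosonic stars: chains and rings from spherical solutions} (2025).
\bibitem{Liang} C.~Liang, \emph{Effects of self-interactions on the bifurcations in boson stars}, arXiv:2611.08602.
\bibitem{KT} E.~A.~Kuznetsov and S.~K.~Turitsyn, Sov.\ Phys.\ JETP \textbf{67}, 1583 (1988).
\bibitem{Wang} W.~Wang, P.~G.~Kevrekidis, R.~Carretero-Gonz\'alez and D.~J.~Frantzeskakis, Phys.\ Rev.\ A \textbf{93}, 023630 (2016), arXiv:1601.02176.
\bibitem{Kevrekidis} P.~G.~Kevrekidis, W.~Wang, R.~Carretero-Gonz\'alez and D.~J.~Frantzeskakis, Phys.\ Rev.\ Lett.\ \textbf{118}, 244101 (2017), arXiv:1701.04959.
\bibitem{Jones} C.~K.~R.~T.~Jones, Ergodic Theory Dynam.\ Systems \textbf{8}$^*$, 119 (1988).
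\bibitem{Grillakis} M.~Grillakis, Comm.\ Pure Appl.\ Math.\ \textbf{41}, 747 (1988).
\bibitem{Pego} R.~L.~Pego and M.~I.~Weinstein, Phil.\ Trans.\ R.\ Soc.\ Lond.\ A \textbf{340}, 47 (1992).
\bibitem{Yoshida} S.~Yoshida, Y.~Eriguchi and T.~Futamase, Phys.\ Rev.\ D \textbf{50}, 6235 (1994).
\bibitem{RW} T.~Regge and J.~A.~Wheeler, Phys.\ Rev.\ \textbf{108}, 1063 (1957).
\bibitem{GS} U.~H.~Gerlach and U.~K.~Sengupta, Phys.\ Rev.\ D \textbf{19}, 2268 (1979).
\bibitem{KIS} H.~Kodama, A.~Ishibashi and O.~Seto, Phys.\ Rev.\ D \textbf{62}, 064022 (2000).
\bibitem{Buchdahl} H.~A.~Buchdahl, Phys.\ Rev.\ \textbf{116}, 1027 (1959).
\bibitem{Komineas} S.~Komineas and N.~Papanicolaou, \emph{Solitons, solitonic vortices, and vortex rings in a confined Bose-Einstein condensate}, arXiv:cond-mat/0304123.
\end{thebibliography}
\end{document}
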